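\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\Num}{\mathrm{Num}}
\newcommand{\Aut}{\mathrm{Aut}}
\renewcommand{\div}{\mathrm{div}}

\title{A Surface of General Type with $p_g=0$ and $K^2=7$\\ containing a $(-2)$-curve, and its Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
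\maketitle
\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{{\itshape Mathematics Subject Classification (2020)}: 14J29.}
\footnotetext{Keywords: surface of general type, $(-2)$-curve, cyclic cover, involution.}

\begin{abstract}
We construct a smooth minimal complex surface of general type with $p_g=0$ and $K^2=7$ which contains a $(-2)$-curve. This decides the last open case in Keum's list of projective surfaces with $h^{1,1}-2$ disjoint $(-2)$-curves. The surface deforms to surfaces with ample canonical class, and we obtain a new family of surfaces with $p_g=0$ and $K^2=7$. Its members have exactly one involution, and they are neither bidouble covers nor double planes. The construction is explicit and can be checked by hand.
\end{abstract}

\section{Introduction}
All surfaces in this paper are complex and projective. A $(-2)$-curve on a smooth surface $S$ is a smooth rational curve of self-intersection $-2$, and $\mu(S)$ denotes the largest number of pairwise disjoint $(-2)$-curves on $S$. The Hodge index theorem gives $\mu(S)\le h^{1,1}(S)-1$. Surfaces close to this bound were studied by Dolgachev, Mendes Lopes and Pardini \cite{DMP} using binary codes, and by Keum \cite{Keum} using Miyaoka's inequality \cite{Miyaoka}. Keum proved that the bound is attained only by $\PP^2$, $\FF_2$ and the fake projective planes. He then listed the possible surfaces with $\mu(S)=h^{1,1}(S)-2$ \cite[Theorems~1.3 and~1.4]{Keum}.

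In particular, a minimal surface of general type with $p_g(S)=0$ and $K_S^2\le 8$ satisfies
\[
\mu(S)\le 8-K_S^2,
\]
and equality forces $K_S^2\in\{1,2,4,6,7,8\}$. Examples were available for every case of Keum's list except two: $K_S^2=1$ with seven $(-2)$-curves, and $K_S^2=7$ with one. Chen and Shin \cite{CS26} have recently shown that the first case is empty, and Szab\'o \cite{Szabo} has since realized all thirteen possible configurations of eight $(-2)$-curves on surfaces with $K^2=1$. Our main result is that the second case occurs.

\begin{thm}\label{thm:main}
There is a smooth minimal surface of general type $S$ with $p_g(S)=0$ and $K_S^2=7$ which contains a $(-2)$-curve. In particular, $K_S$ is not ample.
\end{thm}

Combining this with \cite[Theorem~1.4]{Keum} and \cite[Theorem~1.1]{CS26}, we obtain the complete answer.

\begin{cor}
Let $1\le d\le 8$. A smooth minimal surface of general type with $p_g=0$, $K^2=d$ and $8-d$ disjoint $(-2)$-curves exists if and only if
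\[
d\in\{2,4,6,7,8\}.
\]
\end{cor}

The proof starts from four elliptic quartic curves on a quadric cone, permuted by a group $G\cong(\ZZ/2\ZZ)^2$, such that any three of them have contact of order four at a common point. They determine a cyclic cover $X$ of degree four, with four nodes over the vertex of the cone. The group $G$ lifts to a free action on $X$ which does not commute with the covering group, and $X/G$ is the canonical model of $S$.

Taking free quotients is the classical method of Godeaux, and Inoue \cite{Inoue} used it to find the first surfaces with $p_g=0$ and $K^2=7$. We compute the irregularity of $X$ by the method of Zariski and Esnault \cite{Esnault}. The new ingredient is the configuration of curves. We were led to it by the involutions of numerical Campedelli surfaces studied in \cite{CMP}.

The configuration survives when the cone is deformed to a smooth quadric. This gives our second result.

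\begin{thm}\label{thm:family}
There are a smooth connected curve $T$, a point $0\in T$ and a flat projective family $\{\Sigma_\tau\}_{\tau\in T}$ with the following properties.
\begin{enumerate}[\upshape (a)]
\item $\Sigma_0$ is the canonical model of the surface constructed for Theorem~\ref{thm:main}.
\item For $\tau\neq0$ the surface $\Sigma_\tau$ is smooth, with ample canonical class, $p_g=0$ and $K^2=7$.
\end{enumerate}
\end{thm}

The surfaces with $p_g=0$ and $K^2=7$ in the literature are, to our knowledge, those of \cite{Inoue,Chen13,Rito,CaSt,CS21}; see \cite{CSZ} for an overview. Each of them is a bidouble cover, or has an involution with rational quotient. The next theorem shows that our family contains none of them.

\begin{thm}\label{thm:involution}
After shrinking $T$ around $0$, the following holds for the minimal resolution $S_\tau$ of every $\Sigma_\tau$.
\begin{enumerate}[\upshape (a)]
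\item $S_\tau$ has an involution $\sigma$ whose fixed locus consists of five isolated points and an elliptic curve $R$ with $R^2=-1$. The minimal resolution of $S_\tau/\langle\sigma\rangle$ is a numerical Campedelli surface.
\item $\sigma$ is the only involution of $S_\tau$.
\end{enumerate}
\end{thm}

\begin{rem}
We do not classify the surfaces with $p_g=0$ and $K^2=7$ that contain a $(-2)$-curve. Nor do we decide whether our family fills a component of the moduli space.
\end{rem}

Section~2 collects notation and standard facts. Section~3 contains the construction and the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:family} and~\ref{thm:involution} are proved in Sections~4 and~5.

\section{Preliminaries and notation}

We write $\equiv$ for linear equivalence, $e(Y)$ for the topological Euler number, and $q(Y)=h^1(Y,\O_Y)$. A node is a singularity of type $A_1$. Rational double points are rational singularities, so resolving them does not change $q$.

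Let $Y$ be a normal projective surface, and let $\varphi\in\CC(Y)$ have a simple zero along some prime divisor. Let $\pi\colon X\to Y$ be the normalization of $Y$ in the field $\CC(Y)(z)$, where $z^4=\varphi$. For $g\in\CC(Y)^*$, the function $gz^m$ is regular over an open set if and only if $4\,\div(g)+m\,\div(\varphi)\ge0$ there. Hence
\begin{equation}\label{eq:pushforward}
\pi_*\O_X=\bigoplus_{m=0}^3\O_Y\bigl(\lfloor \tfrac m4\div(\varphi)\rfloor\bigr)
\end{equation}
(cf.~\cite{Esnault,Pardini}).

Suppose that $Y$ has only rational double points, and let $D$ be a Weil divisor on $Y$. We use Serre duality in the form
\[
h^1(Y,\O_Y(D))=h^1(Y,\O_Y(K_Y-D))
\]
\cite[Theorem~5.71]{KM}. We also use the relative Kawamata--Viehweg theorem: if $\epsilon\colon Y\to Y'$ is a birational morphism and $D-K_Y$ is $\epsilon$-ample, then $R^1\epsilon_*\O_Y(D)=0$ \cite[Theorem~1-2-5 and Remark~1-2-6]{KMM}.

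Let $x_0,\dots,x_3$ be coordinates on $\PP^3$. For $\{i,j,l\}=\{1,2,3\}$, let $g_i$ be the linear involution which fixes $x_0,x_i$ and changes the signs of $x_j,x_l$. Put $g_0=1$ and
\[
G:=\{g_0,g_1,g_2,g_3\}\cong(\ZZ/2\ZZ)^2 .
\]
The space of quadratic forms is the direct sum of the four eigenspaces of $G$:
\begin{equation}\label{eq:eigenspaces}
V_0=\langle x_0^2,x_1^2,x_2^2,x_3^2\rangle,\qquad V_i=\langle x_0x_i,\;x_jx_l\rangle\quad(i=1,2,3).
\end{equation}
On $V_i$, $i\neq 0$, the element $g_i$ acts by $+1$, while $g_j$ and $g_l$ act by $-1$.

\section{Proof of Theorem~\ref{thm:main}}

We treat quadric cones and smooth quadrics together, since the latter are needed in Section~4.

\subsection{A curvilinear scheme of length four}

Let $A:=\CC[t]/(t^4)$. For $\gamma\in\CC$ define a unit of $A$ by
\[
u(\gamma):=1+\gamma t+\tfrac12\gamma^2(1-\gamma)t^2-\tfrac12\gamma^4(1-\gamma)t^3 .
\]
Comparing coefficients, one finds
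\begin{gather}
u(\gamma)^2=1+2\gamma t+\gamma^2(2-\gamma)t^2+\gamma^3(1-\gamma)^2t^3,\label{eq:square}\\
(\gamma+1)\,u(\gamma)^2+(\gamma-1)=2\gamma\,(1+t)\,u(\gamma).\label{eq:quadratic}
\end{gather}
Let $\gamma_1,\gamma_2,\gamma_3$ be distinct nonzero complex numbers, and put
\[
u_i:=u(\gamma_i)\quad(i=1,2,3),\qquad u_0:=u_1u_2u_3 .
\]
We call the triple $(\gamma_1,\gamma_2,\gamma_3)$ \emph{admissible} if $u_0^2,u_1^2,u_2^2$ are linearly independent and their span contains both $u_3^2$ and $(1+t)u_0$.

\begin{lem}\label{lem:cone}
For $c\in\CC$ let $P_c(x):=x^3-2x^2+(1+c)x-2c$.
\begin{enumerate}[\upshape (a)]
\item The elements $u_1^2,u_2^2,u_3^2$ are linearly dependent if and only if $\gamma_1,\gamma_2,\gamma_3$ are the roots of $P_c$ for some $c$.
\item In that case, the triple is admissible if and only if $c^2=-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:square}, dependence means that each of $\gamma^2(2-\gamma)$ and $\gamma^3(1-\gamma)^2$ agrees with a polynomial of degree $\le1$ on the set $\{\gamma_1,\gamma_2,\gamma_3\}$. The first condition says that $\prod(x-\gamma_i)=x^3-2x^2+(1+c)x-n$ for some $c$ and $n$. For a root $\gamma$ of this cubic,
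\[
\gamma^3(1-\gamma)^2=\gamma^2(n-c\gamma)=c\,\gamma^2(2-\gamma)+(n-2c)\gamma^2 .
\]
So the second condition is then equivalent to $n=2c$.

(b) By the computation above, $u_i^2=a+\gamma_ib$ for $i=1,2,3$, where
\[
a=1-2c(t^2+ct^3),\qquad b=2t+(1+c)(t^2+ct^3).
\]
Thus $\langle u_1^2,u_2^2\rangle=\langle a,b\rangle$ contains $u_3^2$. This plane is the kernel of the linear map
\[
\lambda\colon A\to\CC^2,\qquad \lambda\Bigl(\sum s_nt^n\Bigr)=\bigl(s_3-cs_2,\ 2s_2-(1+c)s_1+4cs_0\bigr).
\]
Next,
\[
u_0^2=a^3+2a^2b+(1+c)ab^2+2cb^3=(1+t)^4+10c\,t^3 .
\]
Hence $u_0=(1+t)^2+5ct^3$ and $(1+t)u_0=(1+t)^3+5ct^3$. It follows that
\begin{equation}\label{eq:lambda}
\lambda(u_0^2)=(4+4c,\ 8),\qquad \lambda\bigl((1+t)u_0\bigr)=(1+2c,\ 3+c).
\end{equation}
The first vector is nonzero, and the determinant of the two vectors is $4(1+c^2)$.
\end{proof}

Fix an admissible triple. The map $(u_0:u_1:u_2:u_3)\colon\operatorname{Spec}A\to\PP^3$ is a closed embedding, because $\gamma_1\ne\gamma_2$. Its image $Z_0$ is supported at $p_0=(1:1:1:1)$. Put $Z_i:=g_i(Z_0)$ and $p_i:=g_i(p_0)$. The four points $p_i$ are distinct.

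\subsection{Four elliptic curves on a quadric}

For a form $f$ we write $f(u):=f(u_0,u_1,u_2,u_3)\in A$. By admissibility there are unique forms
\[
F=x_3^2+a_0x_0^2+a_1x_1^2+a_2x_2^2,\qquad h_0=b_0x_0^2+b_1x_1^2+b_2x_2^2
\]
with $F(u)=0$ and $h_0(u)=(1+t)u_0$. For $\{i,j,l\}=\{1,2,3\}$ put
\[
h_i:=\frac{(\gamma_i+1)\,x_0x_i+(\gamma_i-1)\,x_jx_l}{2\gamma_i}\in V_i .
\]
Since $u_0=u_iu_ju_l$, the identity \eqref{eq:quadratic} gives
\begin{equation}\label{eq:equal}
h_0(u)=h_1(u)=h_2(u)=h_3(u)=(1+t)u_0 .
\end{equation}
Define
\[
f_0:=h_0+h_1+h_2+h_3,\qquad f_i:=g_i^*f_0=h_0+h_i-h_j-h_l ,
\]
and let
\[
Q:=\{F=0\},\qquad C_i:=\{F=f_i=0\}=g_i(C_0)\quad(0\le i\le3).
\]
We call the admissible triple \emph{good} if the scheme $C_0$ is a smooth curve. In that case the $C_i$ are elliptic quartics which avoid the singular locus of $Q$. Hence that locus is finite, and $Q$ is either smooth or a quadric cone.

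\begin{prop}\label{prop:good}
There is a good triple for which $Q$ is a cone with vertex $(1:0:0:0)$.
\end{prop}

\begin{proof}
We verify smoothness by reduction modulo $13$. By Hensel's lemma, there is $c\in\ZZ_{13}$ with $c^2=-1$ which reduces to $8$. The reduction of $P_c$ is $(x-4)(x-5)(x-6)$. So $P_c$ has roots $\gamma_1,\gamma_2,\gamma_3\in\ZZ_{13}$ which reduce to $4,5,6$. They are distinct nonzero algebraic numbers, and we embed the field that they generate in $\CC$.

By Lemma~\ref{lem:cone} the triple is admissible, and $F$ is proportional to
\[
(\gamma_2-\gamma_3)x_1^2+(\gamma_3-\gamma_1)x_2^2+(\gamma_1-\gamma_2)x_3^2 .
\]
So $Q$ is a cone with the stated vertex. From \eqref{eq:lambda} and from the coefficients of $1$ and $t$ in $h_0(u)=(1+t)u_0$, we get
\[
8b_0=3+c,\qquad b_1+b_2=1-b_0,\qquad 2(\gamma_1b_1+\gamma_2b_2)=3-4b_0 .
\]
Thus $F$ and $f_0$ have coefficients in $\ZZ_{13}$, and $(b_0,b_1,b_2)$ reduces to $(3,1,10)$. Over $\FF_{13}$ the two forms become
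\begin{align*}
\bar F&=x_1^2-2x_2^2+x_3^2,\\
\bar f_0&=3x_0^2+(-x_1-2x_2+6x_3)\,x_0+x_1^2+10x_2^2+2x_2x_3+3x_1x_3+8x_1x_2 .
\end{align*}
The scheme $\{\bar F=\bar f_0=0\}$ is a double cover of the smooth plane conic $\bar F=0$. It is branched along the discriminant of $\bar f_0$ with respect to $x_0$, namely
\[
2x_1^2+x_2^2+10x_3^2-x_1x_2+4x_1x_3+4x_2x_3 .
\]
Parametrize the conic by $(x_1,x_2,x_3)=(s^2+2s-1,\ s^2+1,\ s^2-2s-1)$. The discriminant becomes
\[
7\,(s^4+7s^3+4s^2+5s+2).
\]
Up to nonzero scalars, the derivative of this quartic is $s^3+2s^2+2s+11$, and the successive remainders in Euclid's algorithm are $s^2+2s+5$, $s+5$ and $1$. So there are four distinct branch points, and the reduction of $C_0$ is a smooth curve. The locus where the Jacobian matrix of $(F,f_0)$ drops rank on $\{F=f_0=0\}$ is proper over $\ZZ_{13}$ and has empty special fibre. It is therefore empty, and $C_0$ is a smooth curve.
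\end{proof}

For the rest of this section we fix an arbitrary good triple. Put $B:=C_0+C_1+C_2+C_3$.

\begin{prop}\label{prop:config}
\begin{enumerate}[\upshape (a)]
\item For $0\le i,j\le3$ we have $Z_i\subset C_j$ if $i\ne j$, and $p_i\notin C_i$.
\item For $i\neq j$, the curves $C_i$ and $C_j$ meet only at the two points $p_l$ with $l\ne i,j$. The intersection multiplicity at each of them is $4$.
\item No nontrivial element of $G$ has a fixed point on $B$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:equal}, $f_j(u)=0$ for $j\neq0$, while $f_0(u)=4(1+t)u_0$ is a unit. Together with $F(u)=0$ and the action of $G$, this proves (a).

In particular the four irreducible curves $C_i$ are distinct. We have $C_i\cdot C_j=8$ on $Q$, and by (a) the two points in (b) contribute at least $4$ each. This proves (b).

A point of $C_j$ fixed by $g_i\neq1$ lies on the two distinct curves $C_j$ and $g_i(C_j)$. By (b) it is one of the points $p_l$. But $G$ permutes these points freely, which proves (c).
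\end{proof}

\subsection{The cyclic cover}\label{subsec:cover}

Let $\epsilon\colon\hQ\to Q$ be the blow-up of the ideal of $Z_0\cup\dots\cup Z_3$. Let $E_i:=\epsilon^{-1}(p_i)_{\mathrm{red}}$, and let $\hC_j$ be the strict transform of $C_j$. Put $E:=\sum E_i$ and $\hB:=\sum\hC_j$, and let $H$ be the pull-back of the hyperplane class.

By Proposition~\ref{prop:config}, there are analytic coordinates $(x,y)$ on $Q$ at $p_i$ in which $Z_i$ has ideal $(y,x^4)$ and the three curves $C_j$, $j\ne i$, are given by
\[
y=r_j(x)\,x^4,\qquad\text{with the three values $r_j(0)$ distinct.}
\]
Over this neighbourhood $\hQ$ has two charts.
\begin{enumerate}[\upshape (I)]
\item The first chart is smooth, with coordinates $x$ and $v=y/x^4$. Here $E_i=\{x=0\}$, and $f_j$ is a unit times $x^4(v-r_j(x))$.
\item The second chart is $\{yw=x^4\}$, where $w=x^4/y$. Its origin $o_i$ is a singularity of type $A_3$, and it is the only point of $E_i$ outside the first chart. Near $o_i$, each $f_j$ with $j\neq i$ is a unit times $y$.
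\end{enumerate}
Hence the $\hC_j$ are pairwise disjoint elliptic curves in the smooth locus of $\hQ$, each $E_i$ is isomorphic to $\PP^1$, and $\hC_j\cdot E_i=1$ for $i\ne j$. Since $dx\wedge dy=x^4\,dx\wedge dv$, we obtain
\begin{equation}\label{eq:classes}
K_{\hQ}\equiv-2H+4E,\qquad \hC_j\equiv2H-4\sum_{i\ne j}E_i,\qquad H^2=2,\qquad E_i^2=-\tfrac14 .
\end{equation}

Consider the rational function
\[
\varphi:=\frac{f_0f_1}{f_2f_3}.
\]
Its divisor on $\hQ$ is
\begin{equation}\label{eq:div}
\div(\varphi)=\hC_0+\hC_1-\hC_2-\hC_3-4(E_0+E_1-E_2-E_3).
\end{equation}
Let $\pi\colon X\to\hQ$ be the normalization of $\hQ$ in $\CC(Q)(z)$, where $z^4=\varphi$.

\begin{prop}\label{prop:X}
\begin{enumerate}[\upshape (a)]
\item If $Q$ is smooth, then $X$ is smooth and $e(X)=20$. If $Q$ is a cone, then the singular locus of $X$ consists of four nodes over the vertex, and $e(X)=16$.
\item $K_X$ is ample and $K_X^2=28$.
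\end{enumerate}
\end{prop}

\begin{proof}
(a) Away from $\hB$ and the points $o_i$, the function $\varphi$ is locally a unit times a fourth power. So $\pi$ is \'etale there. This applies in particular to the vertex of a cone. Along the smooth curve $\hB$ the function $\varphi$ has order $\pm1$, so $\pi$ is totally ramified and $X$ is smooth over $\hB$.

Near $o_i$ the function $\varphi$ is a unit times $y^{\pm1}$. So $\pi$ is locally analytically the quotient map
\begin{equation}\label{eq:A3}
\CC^2\to\{yw=x^4\},\qquad(\xi,\eta)\mapsto(x,y,w)=(\xi\eta,\ \eta^4,\ \xi^4).
\end{equation}
Thus $\pi^{-1}(o_i)$ is a single smooth point of $X$.

We have $e(\hQ)=e(Q)+4$ and $e(\hB)=0$. Therefore
\[
e(X)=4\bigl(e(\hQ)-4\bigr)+4=4e(Q)+4,
\]
where $e(Q)=4$ for a smooth quadric and $e(Q)=3$ for a cone.

(b) By the Hurwitz formula $K_X=\pi^*D$ as $\QQ$-divisor classes, where $D:=K_{\hQ}+\frac34\hB$. By \eqref{eq:classes} we have $\hB\equiv8H-12E$, so up to $\QQ$-linear equivalence
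\[
D=4H-5E=\tfrac12\hB+E .
\]
It follows that
\[
D^2=32-25=7,\qquad D\cdot E_i=\tfrac54,\qquad D\cdot\hC_j=16-15=1 .
\]
The support of $\frac12\hB+E$ is the full inverse image of the ample divisor $B$. So every other irreducible curve on $\hQ$ meets it, and has positive intersection with $D$. By the Nakai--Moishezon criterion $D$ is ample. Hence $K_X$ is ample, and $K_X^2=4D^2=28$.
\end{proof}

\subsection{The irregularity}

\begin{prop}\label{prop:q}
$H^1(X,\O_X)=0$.
\end{prop}

\begin{proof}
By \eqref{eq:pushforward} and \eqref{eq:div}, we have $\pi_*\O_X=\O_{\hQ}\oplus\bigoplus_{m=1}^3\O_{\hQ}(-L_m)$ with
\[
L_m=\hC_2+\hC_3+m(E_0+E_1-E_2-E_3).
\]
The surface $\hQ$ is rational and has only rational double points, so $q(\hQ)=0$. By Serre duality it suffices to prove that $H^1(\hQ,\O_{\hQ}(K_{\hQ}+L_m))=0$ for $m=1,2,3$. By \eqref{eq:classes},
\[
K_{\hQ}+L_m\equiv2H-(4-m)(E_0+E_1)-m(E_2+E_3).
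\]

For $1\le n\le 3$ let $np_i$ denote the subscheme of $Z_i$ of length $n$. The valuation of $E_i$ is the monomial valuation with weights $1$ and $4$ on $x$ and $y$. So $\epsilon_*\O_{\hQ}(-nE_i)$ is locally the ideal $(y,x^n)$ of $np_i$. Moreover $L_m$ is $\epsilon$-ample, because $L_m\cdot E_i$ equals $(8-m)/4$ or $(4+m)/4$. Hence $R^1\epsilon_*\O_{\hQ}(K_{\hQ}+L_m)=0$, and
\[
H^1(\hQ,\O_{\hQ}(K_{\hQ}+L_m))\cong H^1(Q,\mathcal I_{Y_m}(2)),\qquad Y_m:=(4-m)p_0+(4-m)p_1+mp_2+mp_3 .
\]
Since $H^1(Q,\O_Q(2))=0$, we must show that each $Y_m$ imposes independent conditions on quadratic forms. As $Y_3=g_2(Y_1)$, it is enough to treat $m=1,2$.

Let $m=1$. The scheme $3p_0+3p_1$ is a divisor of degree $6$ on the elliptic curve $C_2$. Quadrics cut out a complete linear system of degree $8$ on $C_2$. Hence $3p_0+3p_1$ imposes independent conditions. The forms $f_2$ and $f_3$ vanish on this scheme. In addition, $f_2$ vanishes at $p_3$ but not at $p_2$, and $f_3$ vanishes at $p_2$ but not at $p_3$. So $Y_1$ imposes independent conditions.

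Let $m=2$. The scheme $Y_2$ is the free $G$-orbit of $2p_0$, and restriction to $Y_2$ is $G$-equivariant. Each eigenspace of $H^0(\O_{Y_2}(2))$ maps isomorphically onto $H^0(\O_{2p_0}(2))=\CC[t]/(t^2)$. So it suffices to show that each space $V_i$ in \eqref{eq:eigenspaces} maps onto $\CC[t]/(t^2)$ under $f\mapsto f(u)$. For $V_0$, the images $1+2\gamma_1t$ and $1+2\gamma_2t$ of $x_1^2$ and $x_2^2$ are independent. For $V_i$ with $i\ne0$, the images of $x_0x_i$ and $x_jx_l$ are units with ratio $1+2\gamma_it$. They are independent because $\gamma_i\ne0$.
\end{proof}

\subsection{The free action and the quotient}\label{subsec:free}

The group $G$ acts on $\hQ$, and
\[
g_1^*\varphi=\varphi,\qquad g_2^*\varphi=g_3^*\varphi=\varphi^{-1}.
\]
We can therefore lift $g_i$ to an automorphism $\tilde g_i$ of $X$ by setting
\begin{equation}\label{eq:lift}
\tilde g_1^*z=-z,\qquad \tilde g_2^*z=\frac{\sqrt{-1}}{z},\qquad \tilde g_3^*z=-\frac{\sqrt{-1}}{z}.
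\end{equation}
The $\tilde g_i$ are involutions, and $\tilde g_1\tilde g_2=\tilde g_2\tilde g_1=\tilde g_3$. So they define an action of $G$ on $X$.

\begin{lem}\label{lem:free}
The action of $G$ on $X$ is free.
\end{lem}

\begin{proof}
Suppose that $\tilde g_i$ fixes a point $\tilde p\in X$, where $i\ne 0$. Its image $p\in Q$ is fixed by $g_i$. By Proposition~\ref{prop:config}(c), $p\notin B$. Hence $z$ is regular and nonzero at $\tilde p$. For $i=1$ this contradicts \eqref{eq:lift}.

For $i=2,3$, equation \eqref{eq:lift} gives $z(\tilde p)^2=\pm\sqrt{-1}$, and so $\varphi(p)=-1$. On the other hand, $g_i$ multiplies a coordinate vector of $p$ by $\pm1$. So $f$ and $g_i^*f$ take the same value on this vector, for every quadratic form $f$. Since $g_i^*$ exchanges the sets $\{f_0,f_1\}$ and $\{f_2,f_3\}$, we get $\varphi(p)=1$, a contradiction.
\end{proof}

Put $\Sigma:=X/G$, and let $S\to\Sigma$ be the minimal resolution:
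\[
\xymatrix{
& X\ar[r]^{\pi}\ar[d]^{\text{\'etale}} & \hQ\ar[r]^{\epsilon} & Q\\
S\ar[r] & \Sigma & &
}
\]

\begin{prop}\label{prop:S}
The surface $S$ is a minimal surface of general type with $p_g(S)=0$ and $K_S^2=7$, and $\Sigma$ is its canonical model. If $Q$ is smooth, then $\Sigma$ is smooth. If $Q$ is a cone, then $\Sigma$ has exactly one singular point, which is a node.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:free}, the map $X\to\Sigma$ is \'etale of degree $4$. So Proposition~\ref{prop:X} gives the statement on singularities, and shows that $K_\Sigma$ is ample with $K_\Sigma^2=7$. Since $K_S$ is the pull-back of $K_\Sigma$, the surface $S$ is minimal of general type with $K_S^2=7$.

If $Q$ is smooth, then $e(S)=20/4=5$. If $Q$ is a cone, then $e(S)=16/4+1=5$. In both cases Noether's formula gives $\chi(\O_S)=1$. By Proposition~\ref{prop:q} we have $q(S)=q(\Sigma)\le q(X)=0$. Therefore $p_g(S)=0$.
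\end{proof}

Apply Proposition~\ref{prop:S} to the triple of Proposition~\ref{prop:good}. The exceptional curve of $S\to\Sigma$ is a $(-2)$-curve. This proves Theorem~\ref{thm:main}.

\begin{rem}
No minimal surface of general type with $p_g=0$ and $K^2=7$ contains two distinct $(-2)$-curves $N,N'$. Otherwise $N\cdot N'\in\{0,1\}$, and $K,N,N'$ would span a sublattice of determinant $28$ or $21$ in the unimodular lattice $\Num$ of rank $3$. Neither number is a square. So for these invariants the canonical model is either smooth or has a single node, and both possibilities occur.
\end{rem}

\section{Proof of Theorem~\ref{thm:family}}

Let $\gamma^0$ be the triple of Proposition~\ref{prop:good}. Let $U\subset\CC^3$ be the Zariski open set of triples of distinct nonzero numbers for which $u_0^2,u_1^2,u_2^2$ are linearly independent. Since $\dim A=4$, the admissible triples are cut out in $U$ by the two equations
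\[
\det\bigl(u_0^2,\,u_1^2,\,u_2^2,\,u_3^2\bigr)=0,\qquad \det\bigl(u_0^2,\,u_1^2,\,u_2^2,\,(1+t)u_0\bigr)=0 .
\]
Hence they form an algebraic set of dimension at least $1$ at $\gamma^0$. Choose a smooth connected curve $T$ and a nonconstant morphism from $T$ to this set which sends a point $0\in T$ to $\gamma^0$.

The coefficients of $F$ and of the $f_i$ are regular functions on $T$. At $0$ the curve $C_0$ is smooth and $a_1a_2\neq0$. After shrinking $T$, we may assume that this holds at every point of $T$. So all the triples are good, and the quadric $Q_\tau$ is singular if and only if $a_0(\tau)=0$.

If $a_0(\tau)=0$, then $u_1^2,u_2^2,u_3^2$ are linearly dependent. By Lemma~\ref{lem:cone}, the triple then consists of the roots of $P_c$ with $c^2=-1$. There are only finitely many such triples. Shrinking $T$ again, we may assume that $Q_\tau$ is smooth for all $\tau\ne0$.

Now carry out the construction of Section~3 over $T$. Blow up the four families of schemes $Z_i$ in the total space of the quadrics $Q_\tau$, and let $\mathcal X$ be the normalization of the result in the extension $z^4=\varphi$. The charts (I), (II) and the map \eqref{eq:A3} remain valid with $\tau$ as an additional coordinate. Over a neighbourhood of the vertex of $Q_0$, the threefold $\mathcal X$ is \'etale over the family of quadrics. It follows that $\mathcal X\to T$ is flat and projective, and that its fibre over $\tau$ is the surface $X$ attached to the corresponding triple.

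By Lemma~\ref{lem:free}, the formulas \eqref{eq:lift} define a free action of $G$ on $\mathcal X$ over $T$. By Proposition~\ref{prop:S}, the family $\mathcal X/G\to T$ has the required properties.

\section{Proof of Theorem~\ref{thm:involution}}

(a) We drop the index $\tau$. Let $\tilde\sigma$ be the covering transformation of $\pi$ with $\tilde\sigma^*z=-z$. It commutes with the $\tilde g_i$ and does not belong to $G$. So it induces an involution $\sigma$ of $\Sigma$, and hence of $S$. The fixed locus of $\sigma$ on $\Sigma$ is the image of the union of the fixed loci of $\tilde\sigma$, $\tilde\sigma\tilde g_1$, $\tilde\sigma\tilde g_2$ and $\tilde\sigma\tilde g_3$.

The fixed locus of $\tilde\sigma$ consists of the four points $\pi^{-1}(o_i)$ and the four disjoint elliptic curves $R_j:=\pi^{-1}(\hC_j)_{\mathrm{red}}$. By \eqref{eq:classes} we have $\hC_j^2=-4$, and $\pi^*\hC_j=4R_j$ gives $R_j^2=-1$. The group $G$ permutes these points, and also these curves, simply transitively. They give one isolated fixed point of $\sigma$ and an elliptic curve $R$ with $R^2=-1$.

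The involutions $\tilde\sigma\tilde g_2$ and $\tilde\sigma\tilde g_3$ send $z$ to $\mp\sqrt{-1}/z$. By the proof of Lemma~\ref{lem:free}, they have no fixed points.

The involution $\tilde\sigma\tilde g_1$ fixes $z$. So its fixed locus is the inverse image of the fixed locus of $g_1$ on $Q$, and it is a union of free $G$-orbits. If $Q$ is smooth, then $g_1$ has four fixed points on $Q$, which give four fixed points of $\sigma$. If $Q$ is the cone, then $g_1$ fixes two smooth points and the vertex, so $\sigma$ fixes two further smooth points and the node of $\Sigma$. At the node, $\sigma$ acts as $(x_1,x_2,x_3)\mapsto(x_1,-x_2,-x_3)$ on $\{F=0\}$. It therefore has exactly two fixed points on the exceptional conic.

In both cases $\sigma$ has five isolated fixed points on $S$. For an involution with five isolated fixed points on a minimal surface of general type with $p_g=0$ and $K^2=7$, the minimal resolution of the quotient is a minimal surface of general type with $p_g=0$ and $K^2=2$. This is due to Lee and Shin \cite{LS}; see also \cite[Table~1]{CSZ}. This proves (a).

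\medskip
(b) We use two theorems of Chen on minimal surfaces of general type with $p_g=0$ and $K^2=7$. First, any two involutions of such a surface commute \cite[Theorem~3.1]{Chen16}. Second, if the automorphism group contains $(\ZZ/2\ZZ)^2$, then the canonical class is ample \cite{Chen15}. Since $S_0$ contains a $(-2)$-curve, it has only one involution.

The relative automorphism scheme of a family of canonical models is finite and unramified over the base (see \cite[Chapter~8]{Kollar}). So after shrinking $T$, each group $\Aut(S_\tau)=\Aut(\Sigma_\tau)$ is isomorphic to a subgroup of $\Aut(\Sigma_0)=\Aut(S_0)$. Hence $S_\tau$ has at most one involution, and (b) follows from (a).

\end{document}
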